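\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Hou}{\mathrm{Hou}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\QI}{QI}

\title{Quasi-isometric rigidity of graph Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

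\begin{document}

\begin{abstract}
For $r\ge2$, the graph Houghton group $B_r$ is a finitely generated group of mapping classes of the graph with $r$ ends accumulated by loops, and it contains $\Aut(F_n)$ for every $n$. We show that every quasi-isometry of $B_r$ is governed by a mapping class of the graph. It follows that a finitely generated group quasi-isometric to $B_r$ agrees with $B_r$ up to a locally finite kernel and locally finite index. This cannot be improved to commensurability: $B_r$ is quasi-isometric to the doubled handlebody Houghton group. We also show that the Dehn function of $B_r$ is exponential for $r\ge3$. The last two results answer questions of Hill, Kwak, Udall and West.
\end{abstract}

\maketitle

\section{Introduction}

Mapping class groups of finite-type surfaces are quasi-isometrically rigid \cite{BKMM12}. The corresponding statement for $\Out(F_n)$ and $\Aut(F_n)$ is not known, although both groups are rigid with respect to commensurations \cite{HW20,BW24}, and $\Out(F_n)$ is rigid for measure equivalence \cite{GH21}. In this paper we prove a quasi-isometric rigidity theorem for a family of groups assembled from all of the groups $\Aut(F_n)$ at once.

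Let $\G_r$ be the locally finite graph with $r\ge2$ ends, each accumulated by loops, and let $\Map(\G_r)$ be its group of proper homotopy equivalences up to proper homotopy \cite{AB25}. Hill, Kwak, Udall and West \cite{HKUW25} defined the \emph{graph Houghton group} $B_r$ as the subgroup of classes that are eventually translations near each end. They showed that it has type $F_{r-1}$ but not $FP_r$, like the classical and surface Houghton groups \cite{Bro87,ABKL23}. Its pure subgroup $PB_r$ has finite index and is an extension
\[
1\longrightarrow \Map_c(\G_r)\longrightarrow PB_r\longrightarrow \Z^{r-1}\longrightarrow 1
\]
of the group of \emph{fluxes} by the compactly supported mapping class group.

Finiteness properties recover $r$ from the quasi-isometry type. In the surface case this leads to a classification within the family \cite{ADL24}, and for the classical Houghton groups many quasi-isometries were found in \cite{BCMR16}. Our main result concerns arbitrary quasi-isometries of $B_r$, and recovers the graph itself.

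\begin{THM}\label{thm:main}
Let $r\ge2$. There is a homomorphism $\Theta\colon\QI(PB_r)\to\Map(\G_r)$ which sends left translation by $g\in PB_r$ to $g$ and has the following property. For every quasi-isometry $f$ of $PB_r$ and every conjugacy class $\gamma$ in $\pi_1(\G_r)$, the set
\[
\{\,f(g)^{-1}\,\Theta(f)\,g\cdot\gamma \;:\; g\in PB_r\,\}
\]
is finite.
\end{THM}

In other words, on every compact part of the graph the markings $f(g)$ and $\Theta(f)g$ differ by an amount that is bounded independently of $g$. Call two subgroups of a group \emph{locally commensurable} if every finitely generated subgroup of either one has a finite index subgroup contained in the other.

\begin{THM}\label{thm:groups}
Let $r\ge2$, and let $\Lambda$ be a finitely generated group quasi-isometric to $B_r$. There is a homomorphism $\Theta\colon\Lambda\to\Map(\G_r)$ such that:
\begin{enumerate}
\item the kernel of $\Theta$ is locally finite;
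\item the flux map sends $\Theta(\Lambda)\cap\PMap(\G_r)$ onto a finite index subgroup of $\Z^{r-1}$;
\item the subgroup of $\Theta(\Lambda)\cap\PMap(\G_r)$ with zero flux is locally commensurable with $\Map_c(\G_r)$.
\end{enumerate}
In particular, for every $n$, some subgroup of $\Lambda$ maps with finite kernel onto a finite index subgroup of $\Aut(F_n)$.
\end{THM}

The conclusion cannot be strengthened to commensurability. The doubled handlebody Houghton group $\BB_r$ is not commensurable with $B_r$ \cite[Theorem 1.2]{HKUW25}, and it is asked in \cite[Section 3.5]{HKUW25} whether any two of the Houghton-type groups considered there are quasi-isometric. The answer is yes.

\begin{THM}\label{thm:doubled}
For every $r\ge2$, the groups $B_r$ and $\BB_r$ are quasi-isometric.
\end{THM}

Finally, \cite[Section 8.4]{HKUW25} leaves open the problem of bounding the Dehn function. The obstacle there is that the exponential bound of Hatcher--Vogtmann for $\Aut(F_n)$ \cite{HV96} comes with no control on the dependence on $n$. We obtain such control and determine the answer.

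\begin{THM}\label{thm:dehn}
For every $r\ge3$, the Dehn function of $B_r$, and hence of $\BB_r$, is equivalent to $2^n$.
\end{THM}

The proof of Theorem~\ref{thm:main} uses the failure of type $FP_r$ in place of any knowledge of the quasi-isometries of $\Aut(F_n)$. The Rips complexes of $B_r$ contain $(r-1)$-cycles that remain essential up to arbitrarily large scales. A pigeonhole argument shows that quasi-isometries coarsely preserve the stabilizers of their homology classes, and $\Aut(F_n)$ is such a stabilizer. This gives an invariant pattern of cosets, in the spirit of Schwartz \cite{Sch95}. For lamplighter groups, the failure of finite presentability was used in a related way by Genevois--Tessera \cite{GT24}. Within the pattern we recognize the free groups obtained by sliding one end of an edge around the rest of the graph. The idea of detecting a free splitting through two commuting free groups of this kind comes from Horbez--Wade \cite{HW20}. A theorem of Bestvina--Bridson \cite{BB23} then produces an automorphism of $\pi_1(\G_r)$.

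Theorem~\ref{thm:doubled} combines a construction of Dyubina for wreath products \cite{Dyu00} with a theorem of Whyte on nonamenable groups \cite{Why99}. The lower bound in Theorem~\ref{thm:dehn} uses the restriction maps of Handel--Mosher and Bridson--Vogtmann \cite{HM13,BV12}. The upper bound uses Stallings folds \cite{Sta83} and Lee's bound for the classical Houghton groups \cite{Lee12}.

\subsection*{Open questions}
Theorem~\ref{thm:groups} gives a necessary condition, and we do not know exactly which groups satisfying it are quasi-isometric to $B_r$. Our method says nothing about groups of type $F_\infty$. Thus quasi-isometric rigidity remains open for $\Aut(F_n)$ itself, and for the groups associated in \cite{HKUW25} to graphs with a Cantor set of ends.

\subsection*{Outline of paper}
Section~\ref{sec:prelim} describes $PB_r$ as a group of automorphisms. In Section~\ref{sec:stable} we find subgroups that are coarsely preserved by quasi-isometries, and in Section~\ref{sec:push} we recognize the sliding groups among them. Theorems~\ref{thm:main} and~\ref{thm:groups} are proved in Sections~\ref{sec:main} and~\ref{sec:groups}. Sections~\ref{sec:doubled} and~\ref{sec:dehn} prove Theorems~\ref{thm:doubled} and~\ref{thm:dehn}, and depend only on Section~\ref{sec:prelim}.

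\section{Graph Houghton groups as groups of automorphisms}\label{sec:prelim}

\subsection{The groups}
Let $a^i_j$ be the $j$th loop on the $i$th ray of $\G_r$. We call $j$ its \emph{depth}. The group $F=\pi_1(\G_r)$ is free on $X=\{a^i_j: 1\le i\le r,\ j\ge1\}$. For $S\subset X$ write $F_S=\langle S\rangle$, and let $\Aut(F_S)$ act on $F$ by fixing $X\setminus S$. Put
\[
X_n=\{a^i_j:j\le n\},\qquad A_n=\langle X_n\rangle,\qquad T^i_n=\langle a^i_j:j>n\rangle .
\]
The groups $T^i_n$ are the \emph{tails}.

A proper self-map of $\G_r$ that induces the trivial outer automorphism is properly homotopic to the identity \cite[Theorem 3.1]{AB25}, so $\Map(\G_r)\le\Out(F)$. By its definition in \cite[Section 2]{HKUW25}, $PB_r$ consists of the classes of those $\phi\in\Aut(F)$ for which there are $t_i\in\Z$ and $w_i\in F$ with
\begin{equation}\label{eq:rigid}
\phi(a^i_j)=w_i\,a^i_{j+t_i}\,w_i^{-1}\qquad\text{for all $i$ and all large $j$}.
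\end{equation}
Each class has a unique representative with $w_1=1$. In this way we regard $G=PB_r$ as a subgroup of $\Aut(F)$. The permutations of $X$ that belong to $G$ form the classical Houghton group $\Hou_r$.

The \emph{flux} $t(\phi)=(t_1,\dots,t_r)$ satisfies $\sum t_i=0$. Its kernel $N=\Map_c(\G_r)$ is the increasing union of the finitely generated groups
\[
N_n=\left\{\phi:\ \begin{aligned}&\phi(A_n)=A_n,\ \phi\text{ fixes $T^1_n$ pointwise},\\ &\phi\text{ conjugates each $T^i_n$ by an element of $A_n$}\end{aligned}\right\}.
\]
Restriction embeds $N_n$ in $\Out(A_{n+2})$.

The flux extends to a homomorphism on $\PMap(\G_r)$ \cite{DHK23}. If $\beta$ is pure and $\beta(T^i_{k'})$ is conjugate to a free factor of corank $e$ in $T^i_k$, then $t_i(\beta)=e-(k'-k)$.

\begin{RMK}\label{rmk:conj}
The elements $w_i$ in \eqref{eq:rigid} cannot be omitted: dragging a separating edge around a loop is a compactly supported map that conjugates a whole tail. The generators used in \cite[Section 4]{HKUW25} all have $w_i=1$, so they generate a proper subgroup of $G$. We do not use the presentation given there. See \cite{DZ26} for another approach to presentations.
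\end{RMK}

Let $N[3]$ be the subgroup of $N$ acting trivially on $\mathrm H_1(F;\Z/3)$. It is normal in $G$ and meets each $N_n$ in a subgroup of finite index. Guerch \cite{Gue22} proved that roots are unique in the kernel of $\Out(F_k)\to \mathrm{GL}_k(\Z/3)$: if $x^p=y^p$ with $p\ne0$, then $x=y$. The same therefore holds in $N[3]$.

\begin{LEM}\label{lem:roots}
Let $x,y\in N[3]$ with $y\neq1$. If a nonzero power of $x$ commensurates $\langle y\rangle$, then $x$ and $y$ commute.
\end{LEM}

\begin{proof}
Suppose $x^ky^px^{-k}=y^q$. Cyclic subgroups of $\Out(A_{n+2})$ are undistorted \cite{Ali02}, so $|p|=|q|$. Hence $x^{2k}$ commutes with $y^p$. Now apply uniqueness of roots twice.
\end{proof}

\subsection{Push groups}
For $c\in X$ let $F^c=F_{X\setminus\{c\}}$. For $w\in F^c$ let $\rho_{c,w}$ and $\lambda_{c,w}$ be the automorphisms that fix $F^c$ pointwise and send $c$ to $cw$ and to $w^{-1}c$, respectively. They form two commuting subgroups $P_c$ and $P_c^-$ of $N$, each isomorphic to $F^c$. For $A\le F^c$ write $P_c(A)=\{\rho_{c,w}:w\in A\}$.

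An automorphism $g$ that preserves $F^c$ sends $c$ to $xc^{\pm1}y$ with $x,y\in F^c$. If the exponent is $-1$, then $g$ interchanges $P_c$ and $P_c^-$. If it is $+1$, then
\begin{equation}\label{eq:conj}
g\rho_{c,w}g^{-1}=\rho_{c,\,y\,g(w)\,y^{-1}},\qquad g\lambda_{c,w}g^{-1}=\lambda_{c,\,x^{-1}g(w)\,x}.
\end{equation}

\begin{DEF}
A \emph{push group} is a conjugate $P=gP_cg^{-1}$ with $g\in G$. Its \emph{opposite} is the push group $P^-=gP_c^-g^{-1}$, and we put $F^P=g(F^c)$. By \eqref{eq:conj}, the isomorphism $P\to F^P$ given by $g\rho_{c,w}g^{-1}\mapsto g(w)$ is well defined up to conjugation. So each free factor of $P$ determines a conjugacy class of free factors of $F$, called its \emph{target}.
\end{DEF}

We will use the following standard facts. A subgroup of $F$ meets a free factor in a free factor of the subgroup. Free factors are malnormal. If a group acts on a tree with trivial edge stabilizers and every element is elliptic, then it fixes a point.

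\begin{LEM}\label{lem:push}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $K\le P_c$ be nonabelian. Every element of $F$ fixed by $K$ lies in $F^c$, and every conjugacy class fixed by $K$ meets $F^c$. The centralizer of $K$ in $G$ normalizes $P_c$ and $P_c^-$. The only push group containing $K$ is $P_c$.
\item Let $c\in X_n$. An element of $N_n$ that commutes with $\lambda_{c,z}^3$ for all $z\in X_{n+2}\setminus\{c\}$ lies in $P_c$.
\item Let $K$ be a nonabelian subgroup of a push group $Q$, and suppose that its centralizer $P_c(W)$ in $P_c$ is nonabelian. Then there is $g\in F$ such that $W=F^c\cap gF^Qg^{-1}$, and each $v\in K$ conjugates $\rho_{c,w}$ to $\rho_{c,w'}$ with $g^{-1}w'g=v(g^{-1}wg)$. In particular $W$ is a free factor of $F^c$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Write an element, or a cyclic word, as a reduced product of letters $c^{\pm1}$ and syllables in $F^c$. Its length under the powers of $\rho_{c,w}$ is unbounded unless every $c^{\pm1}$ is part of a subword $cbc^{-1}$ in which $b\neq1$ commutes with $w$. This cannot hold for two noncommuting values of $w$. Hence $F^c$ is the fixed subgroup of $K$, and the remaining assertions follow from the discussion preceding \eqref{eq:conj}.

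(ii) By (i) such an element $g$ satisfies $g(F^c)=F^c$ and $g(c)=xcy$. By \eqref{eq:conj}, $g(z)=xzx^{-1}$ for all $z\in X_{n+2}\setminus\{c\}$. Two of these letters lie in $T^1_n$ and are fixed, so $x=1$. Thus $g$ fixes $X_{n+2}\setminus\{c\}$, and therefore all of $F^c$.

(iii) By (i), each $v\in K$ preserves $F^c$ and has $v(c)=x_vcy_v$. Then $W$ is the set of $w\in F^c$ with $y_vv(w)y_v^{-1}=w$ for all $v\in K$. So $K$ fixes the conjugacy class of each element of $W$, and $W\le gF^Qg^{-1}$ for some $g$ by (i). On $gF^Qg^{-1}$ the map $w\mapsto y_vv(w)y_v^{-1}$ is conjugation by $y_vv(g)g^{-1}$. This element centralizes the nonabelian group $W$, so it is trivial. Both assertions follow.
\end{proof}

\subsection{Coarse notation}
Give $G$ a left-invariant word metric. For subsets of $G$, write $Z\prec Z'$ if $Z$ lies in a bounded neighborhood of $Z'$, and $Z\sim Z'$ if also $Z'\prec Z$. For subgroups, $K\prec K'$ means that $K\cap K'$ has finite index in $K$. If $Z\prec K$ and $Z\prec K'$, then $Z\prec K\cap K'$ \cite[Section 2]{MSW11}. Note that $gK\sim gKg^{-1}$.

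\begin{LEM}\label{lem:bddflux}
Let $\chi\colon\Lambda\to\Z^k$ be a homomorphism from a finitely generated group. Let $Z\subset\Lambda$ be a coarsely connected set containing $1$ on which $\chi$ is bounded. Then $Z\subset\Lambda'\Omega$ for a finitely generated subgroup $\Lambda'\le\ker\chi$ and a finite set $\Omega$. Both depend only on the bound and the connectivity constant.
\end{LEM}

\begin{proof}
Choose a finite set $\Omega\ni1$ containing one element of each possible value of $\chi$, and write $z=z_0\omega$ with $z_0\in\ker\chi$ and $\omega\in\Omega$. For nearby $z,z'\in Z$, the element $z_0^{-1}z_0'$ lies in a fixed finite subset of $\ker\chi$. Let $\Lambda'$ be generated by that subset.
\end{proof}

\section{Coarse homology and the Stein--Farley complex}\label{sec:stable}

An \emph{$L$-quasi-isometry} is an $(L,L)$-quasi-isometry $f\colon G\to G$. It is \emph{normalized} if $f(1)=1$. We write $\bar f$ for a quasi-inverse, chosen with constants depending only on $L$, and normalized when $f$ is. For $g\in G$, the map $f_g(x)=f(g)^{-1}f(gx)$ is a normalized $L$-quasi-isometry.

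\subsection{Stable subgroups}

\begin{DEF}
A subgroup $K\le G$ is \emph{stable} if for every $L$ there is a finite list of subgroups such that, for every normalized $L$-quasi-isometry $f$, the set $f(K)$ is at finite Hausdorff distance from a subgroup on the list.
\end{DEF}

If $K$ is stable and $f$ is any quasi-isometry, then $f(K)\sim f_*K$ for a subgroup $f_*K$, which is well defined up to commensurability. It is immediate that $f_*K$ is stable and that $(ff')_*=f_*f'_*$. Conjugates of stable subgroups are stable, since $f(gKg^{-1})\sim f(g)f_g(K)$. Intersections are stable as well, and $f_*(K\cap K')\sim f_*K\cap f_*K'$: one inclusion holds by the facts just recalled, and the other follows by using $\bar f$. If $K$ is finitely generated, then $f_*K$ is coarsely connected, so it is finitely generated and quasi-isometric to $K$.

\begin{LEM}\label{lem:comm}
If $K$ is stable, then $f(\Comm(K))\prec\Comm(f_*K)$.
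\end{LEM}

\begin{proof}
For $g\in\Comm(K)$ we have $f_*K\sim f(gK)=f(g)f_g(K)$. So $f(g)$ conjugates one of finitely many subgroups to a subgroup commensurable with $f_*K$. For each of these subgroups, the elements that do so form a right coset of $\Comm(f_*K)$.
\end{proof}

\subsection{Two direct systems of homology groups}
Let $\RR_d$ be the chain complex spanned by the tuples of elements of $G$ of diameter at most $d$, and put $M_d=\mathrm H_{r-1}(\RR_d)$.

Let $\YY$ be the Stein--Farley complex of \cite[Section 5.3]{HKUW25}. Its vertices are classes $[Z,g]$, where $Z$ is a suited subgraph of $\G_r$ and $g\in B_r$, and the height of $[Z,g]$ is the rank of $Z$. Let $\YY_s$ be the subcomplex spanned by the vertices of height at most $s$. It is shown there that $\YY$ is a contractible $r$-dimensional cube complex, that the action on each $\YY_s$ is cocompact, and that cell stabilizers have type $F_\infty$. If $Z_n$ is the suited subgraph containing the loops in $X_n$, then the stabilizer of $[Z_n,1]$ in $G$ is $N_n$. Every vertex stabilizer in $G$ is contained in some $N_n$. Put $M'_s=\mathrm H_{r-1}(\YY_s)$.

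The next lemma is the mechanism behind Brown's criterion \cite{Bro87}; compare \cite{Alo94}.

\begin{LEM}\label{lem:ind}
The direct systems $(M_d)$ and $(M'_s)$ are equivariantly ind-isomorphic. That is, each term of either system maps equivariantly to some term of the other, and composites of these maps agree with the natural maps after passing to a later term.
\end{LEM}

\begin{proof}
Let $\RR=\bigcup_d\RR_d$. The complex $D_s=C_*(\YY_s)\otimes\RR$ consists of free $\Z G$-modules and computes the homology of $\YY_s$. Because the action is cocompact and its stabilizers have type $F_\infty$, it is homotopy equivalent to a complex $D'_s$ of finitely generated free $\Z G$-modules. The complexes $\RR_d$ are also free and finitely generated in each degree. Both $\bigcup_sD_s$ and $\RR$ are free resolutions of $\Z$, so they are homotopy equivalent. In degrees at most $r$, finite generation implies that the equivalences and homotopies carry each $D'_s$ and each $\RR_d$ into a finite stage.
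\end{proof}

\begin{LEM}\label{lem:classes}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The stabilizer of a nonzero class in $M'_s$ is virtually contained in some $N_n$.
\item Let $K=\Aut(A_k)$. There is $s_0$ such that for every $s\ge s_0$ there is a pair of classes in $M'_{s_0}$, fixed by $K$, whose image in $M'_s$ has stabilizer commensurable with $K$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Let $z$ be a cycle representing the class. Since $\YY$ is contractible and $r$-dimensional, $z=\partial b$ for a unique $r$-chain $b$. The class is nonzero, so $b$ contains cubes outside $\YY_s$. If $g$ fixes the class, then $gb-b$ is supported in $\YY_s$, again by uniqueness. So $g$ permutes the finitely many cubes of $b$ outside $\YY_s$, and a finite index subgroup of the stabilizer fixes a vertex of $b$.

(ii) Let $H\cong\Hou_r$ be the subgroup of $\Hou_r$ that fixes $X_k$ pointwise. It commutes with $K$. The vertices $[Z,\pi]$ with $Z\supset Z_k$ and $\pi\in H$ span a subcomplex $\YY'$ that is fixed pointwise by $K$. This is the usual cube complex for $H$ \cite{Bro87,Lee12}. It is contractible, with finite stabilizers and cocompact sublevel sets $\YY'_s$.

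The group $H$ has type $FP_{r-1}$ but not $FP_r$. By Brown's criterion there is $s_0$ such that for each $s\geq s_0$ some cycle $z$ in $\YY'_{s_0}$ is nonzero in $\mathrm H_{r-1}(\YY'_s)$. Its unique filling lies in $\YY'$, so $z$ is also nonzero in $M'_s$. By (i), its stabilizer there is virtually contained in $N_n$ for some $n>k$.

Choose an involution $\pi\in H$ of finite support that exchanges $X_n\setminus X_k$, together with two generators of each $T^i_n$ for $i\ge2$, with generators of $T^1_n$. An element of $N_n\cap\pi N_n\pi^{-1}$ fixes $X_n\setminus X_k$ and two generators of each tail, and it preserves $A_n\cap\pi(A_n)=A_k$. So it belongs to $K$. The pair $([z],[\pi z])$ is as required.
\end{proof}

\subsection{Quasi-isometries preserve $\Aut(F_n)$}

\begin{PROP}\label{prop:stable}
The group $K=\Aut(A_k)$ is stable. Moreover, for each $L$ the flux is bounded on $f(K)$, uniformly over normalized $L$-quasi-isometries $f$.
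\end{PROP}

\begin{proof}
By Lemmas~\ref{lem:ind} and~\ref{lem:classes}(ii) there is $d_0$ with the following property. For every $d\ge d_0$ there is a pair $\mathbf z$ of cycles in $\RR_{d_0}$ whose classes are fixed by $K$, and whose stabilizer in $M_d$ is commensurable with $K$.

Given $L$, we choose three scales. Choose $d_1$ so that every $L$-quasi-isometry $f$ maps $\RR_{d_0}$ into $\RR_{d_1}$. Choose $d_2$ so that $M_{d_1}\to M_{d_2}$ factors equivariantly through some $M'_s$. Choose $d$ so that $\bar f$ maps $\RR_{d_2}$ into $\RR_d$ and $\bar ff$ induces the natural map $M_{d_0}\to M_d$. Fix $\mathbf z$ for this $d$.

Let $f$ be normalized, and let $K'$ be the stabilizer of $[f(\mathbf z)]$ in $M_{d_1}$. There are finitely many possibilities for $f(\mathbf z)$, say at most $p$, and hence finitely many for $K'$.

For $x\in K$ we have $[f(x\mathbf z)]=[f(\mathbf z)]$ in $M_{d_1}$. Also $f(x\mathbf z)=f(x)\,f_x(\mathbf z)$, and $f_x(\mathbf z)$ takes at most $p$ values. If $x$ and $x'$ give the same value, then $f(x')f(x)^{-1}$ carries $f(x\mathbf z)$ to $f(x'\mathbf z)$, so it lies in $K'$. Therefore $f(K)$ is contained in at most $p$ right cosets of $K'$, and $f(K)\prec K'$.

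The same argument, applied to $\bar f$ and $K'$, shows that $\bar f(K')$ lies in finitely many right cosets of the stabilizer of $[\bar ff(\mathbf z)]=[\mathbf z]$ in $M_d$. So $\bar f(K')\prec K$. Hence $f(K)\sim K'$, and $K$ is stable.

The pair $[\mathbf z]$ is nonzero in $M_d$, so $[f(\mathbf z)]$ is nonzero in $M_{d_2}$ and hence in $M'_s$. By Lemma~\ref{lem:classes}(i), the flux vanishes on $K'$. So it takes at most $p$ values on $f(K)$. This set contains $1$ and is coarsely connected with a uniform constant, which gives a uniform bound on the flux.
\end{proof}

\begin{COR}\label{cor:stable}
Every finitely generated free factor of a push group is stable.
\end{COR}

\begin{proof}
For finite $S\subset X$, the group $\Aut(F_S)$ is an intersection of two conjugates of some $\Aut(A_k)$ by permutations, so it is stable. Up to conjugation, the given free factor is $P_c(F_S)$ with $c\notin S$. Let $K=\Aut(F_{S\cup\{c\}})$ and let $d\in X\setminus(S\cup\{c\})$. We claim that $P_c(F_S)$ is the intersection of $K$ with its conjugates by $\lambda_{c,d}$ and by $\rho_{d,z}$ for $z\in S$.

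These conjugating elements commute with $P_c(F_S)$, which gives one inclusion. Conversely, an element of the intersection fixes $d$ and each $dz$, so it fixes $S$ and sends $c$ to $xc^{\pm1}y$ with $x,y\in F_S$. It also preserves $\langle S,d^{-1}c\rangle$. This forces $x=1$ and the exponent to be $+1$.
\end{proof}

The groups $N_n$ are not covered by Proposition~\ref{prop:stable}, but we can control their images.

\begin{PROP}\label{prop:Nn}
For all $n$ and $L$ there is $m$ such that $f(N_n)\prec N_m$ for every normalized $L$-quasi-isometry $f$.
\end{PROP}

\begin{proof}
For $i\ge2$ let $u_{i,w}$ be the automorphism that sends $x\in T^i_n$ to $w^{-1}xw$ and fixes the other generators. Put $d=a^1_{n+1}$. For $w\in A_n$ we have
\[
u_{i,w}=u_{i,d}^{-1}\,\rho_{d,w}\,u_{i,d}\,\rho_{d,w}^{-1}.
\]
So every element of $N_n$ is a product of a bounded number of factors, each lying in $\Aut(A_{n+1})$ or equal to some $u_{i,d}^{\pm1}$. Apply Proposition~\ref{prop:stable} to $f_g$, where $g$ runs through the partial products. This shows that the flux is uniformly bounded on $f(N_n)$. Now use Lemma~\ref{lem:bddflux}.
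\end{proof}

\section{Quasi-isometries permute push groups}\label{sec:push}

Fix a quasi-isometry $f$. Let $\EE$ be the set of nontrivial $x\in N[3]$ such that $\langle x\rangle$ is stable. By Corollary~\ref{cor:stable}, it contains the cube of every primitive element of a push group.

For $x\in\EE$, the group $f_*\langle x\rangle$ is two-ended, and it is virtually contained in $N$ by Proposition~\ref{prop:Nn}. We write $f_*x\in\EE$ for a generator of some finite index subgroup of it. The choice is harmless. Two elements of $N[3]$ with a common nontrivial power have the same centralizer in $N[3]$, so by Lemma~\ref{lem:push}(ii) they lie in the same push groups.

\begin{LEM}\label{lem:transfer}
Let $K,K'\le N[3]$ with $K'\prec f(K)$. If $K$ commutes with $x\in\EE$, then $K'$ commutes with $f_*x$. In particular, $x,y\in\EE$ commute if and only if $f_*x$ and $f_*y$ do.
\end{LEM}

\begin{proof}
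By Lemma~\ref{lem:comm}, $K'\prec\Comm\langle f_*x\rangle$. Apply Lemma~\ref{lem:roots}.
\end{proof}

\begin{PROP}\label{prop:push}
For every push group $P$ there is a unique push group $f_*P$ containing $f_*(\EE\cap P)$. We have $\bar f_*f_*P=P$, and for each $n$ the group $f_*(P\cap N_n)$ is virtually contained in $f_*P$.
\end{PROP}

Here we may precompose $f$ with a translation, so it suffices to treat the pair $P_c$, $P_c^-$. We consider only $n$ with $c\in X_n$, so that $P_c\cap N_n$ is a finitely generated free factor of $P_c$. Define
\[
V_0=f_*(\EE\cap P_c^-),\qquad U=\text{the centralizer of $V_0$ in $N[3]$}.
\]
Let $V$ be the centralizer of $f_*(\EE\cap P_c)$ in $N[3]$. By Lemma~\ref{lem:transfer}, $V_0\subset V$ and $f_*(\EE\cap P_c)\subset U$. In particular $U$ and $V$ are nonabelian. Choose representatives $U_n\le N[3]$ of the virtually free groups $f_*(P_c\cap N_n)$. The next three lemmas hold for $V$ as well as $U$, by symmetry.

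\begin{LEM}\label{lem:U}
An element $u\in N[3]$ with $\langle u\rangle\prec U_n$ lies in $U$. Conversely, every finitely generated $K\le U$ satisfies $K\prec U_n$ for some $n$. In particular $U$ does not contain $\Z^2$.
\end{LEM}

\begin{proof}
The first statement follows from Lemma~\ref{lem:transfer}. For the second, Proposition~\ref{prop:Nn} gives $\bar f(K)\prec N_n$ for some $n$. Lemma~\ref{lem:comm} gives $\bar f(K)\prec\Comm\langle\lambda_{c,z}\rangle$ for each $z\in X_{n+2}\setminus\{c\}$. By Lemmas~\ref{lem:roots} and~\ref{lem:push}(ii), the intersection of $N_n$ with these finitely many commensurators is commensurable with $P_c\cap N_n$.
\end{proof}

\begin{LEM}\label{lem:normalize}
Suppose $x\in\EE$ commutes with a nonabelian subgroup of $U$. Then for each $u\in U$ there is $k\ge1$ with $x^kux^{-k}\in U$.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:U}, $x$ commutes with a finitely generated nonabelian free group $K\le U$, and $\bar f(K)\prec P_c\cap\Comm\langle\bar f_*x\rangle$. The latter group is therefore not cyclic. So $\bar f_*x$ commutes with a nonabelian subgroup of $P_c$, and it normalizes $P_c$ by Lemma~\ref{lem:push}(i). For large $m$ it then normalizes $P_c\cap N_m$. By Lemma~\ref{lem:comm}, some power $x^k$ commensurates $U_m$. Take $m$ so large that $\langle u\rangle\prec U_m$, and apply Lemma~\ref{lem:U}.
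\end{proof}

Fix $n$ such that $N_n$ contains nonabelian subgroups of both $U$ and $V$, and put $T=T^1_n$. For distinct generators $d,y$ of $T$, the element $\rho_{d,y}^3\in\EE$ commutes with $N_n$. So Lemma~\ref{lem:normalize} applies to it.

\begin{LEM}\label{lem:fixtail}
The group $U$ fixes $T$ pointwise.
\end{LEM}

\begin{proof}
Suppose $u\in U\cap N_m$ moves a generator $y$ of $T$. For each generator $d$ of $T^1_m$ there is $k\ge1$ such that $U$ contains
\[
\rho_{d,y}^{3k}\,u\,\rho_{d,y}^{-3k}\,u^{-1}=\rho_{d,w},\qquad w=y^{3k}u(y)^{-3k}\in A_m\setminus\{1\}.
\]
Two different choices of $d$ give a copy of $\Z^2$ in $U$, contrary to Lemma~\ref{lem:U}.
\end{proof}

The main step is to find a free splitting preserved by $V_0$.

\begin{LEM}\label{lem:splitting}
There is $m\geq n$ with the following property. Write $F=F^\circ*T'$, where $T'=T^1_m$ and $F^\circ$ is generated by the remaining elements of $X$. Then there is a free factor $J=J^\circ*T'$ of $F$, with $J^\circ\le F^\circ$, which is preserved by $V_0$, and one of the following holds.
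\begin{enumerate}[label=(\alph*)]
\item $F^\circ=J^\circ*\langle c'\rangle$, and $v(c')\in Jc'$ for all $v\in V_0$.
\item $F^\circ=J^\circ*J'$ with $J'\neq1$, and $v(J')=J'$ for all $v\in V_0$.
\end{enumerate}
Moreover each tail $T^i_m$ is conjugate into $J$, or in case (b) into $J$ or $J'$.
\end{LEM}

\begin{proof}
\emph{Step 1: an automorphism commuting with $V_0$.}
Suppose that $U$ preserved the free factor generated by the letters outside $T$. By Lemma~\ref{lem:fixtail} it would then commute with $\Aut(F_S)$ for every finite set $S$ of generators of $T$, and $V$ would contain $\Z^2$. So there are $u\in U$ and a letter $x\notin T$ such that $u(x)$ involves a generator $y$ of $T$. Choose $m\ge n$ with $u\in N_m$. Then $x\in F^\circ$ and $y\in X_m$.

Adjoin a new letter $e$ to form $\widehat F=F*\langle e\rangle$, and extend the elements of $G$ by fixing $e$. Let $\rho\in\Aut(\widehat F)$ send $y$ to $ye$ and fix the other letters. Put
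\[
\psi=u^{-1}\rho\, u\,\rho^{-1}.
\]
This automorphism fixes $e$ and $T'$ pointwise, preserves $F^\circ*\langle e\rangle$, and acts on each tail $T^i_m$ by a conjugation. It becomes the identity when $e$ is killed. Also $\psi(x)=u^{-1}\rho(u(x))\notin F$.

We claim that every $v\in V_0$ commutes with $\psi$. Choose $m'\ge m$ with $v\in N_{m'}$, and a generator $d$ of $T^1_{m'}$. By Lemma~\ref{lem:normalize} there is $k\geq1$ such that $u^{-1}\rho_{y,d}^{3k}u\rho_{y,d}^{-3k}$ lies in $U$, and hence commutes with $v$. The homomorphism $F^d*\langle e\rangle\to F$ that is the identity on $F^d$ and sends $e$ to $d^{3k}$ is injective. It intertwines $u,v,\rho$ with $u,v,\rho_{y,d}^{3k}$. So the commutator of $v$ and $\psi$ is trivial on $F^d*\langle e\rangle$. It also fixes $d$, which proves the claim.

\emph{Step 2: an invariant edge.}
Let $\mathcal T$ be the Bass--Serre tree of $\widehat F$, viewed as an HNN extension of $F$ over the trivial group with stable letter $e$. Let $o$ be the vertex fixed by $F$. Let $\Sigma^\circ\subset\Sigma$ be the convex hulls of $\psi(F^\circ)\,o$ and $\psi(F)\,o$.

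We claim that $\Sigma^\circ$ contains one of the edges $[o,eo]$ and $[o,e^{-1}o]$. Suppose not. Consider an element of $F^\circ*\langle e\rangle=\psi(F^\circ)*\langle e\rangle$ in reduced form
\[
g_0e^{k_1}g_1\cdots e^{k_p}g_p,\qquad g_j\in\psi(F^\circ),\quad p\ge1.
\]
Concatenate the corresponding translates of the segments $[o,g_jo]$ and $[o,e^{k_j}o]$. The resulting path does not backtrack. Indeed, if $g_jo\ne o$, then $[o,g_jo]$ and $[o,g_j^{-1}o]$ lie in $\Sigma^\circ$, so neither begins with one of the two edges. If $g_jo=o$ and $0<j<p$, then $g_j\ne1$ moves each of the two edges off both of them. So the element moves $o$. Since $F^\circ$ fixes $o$, we conclude that $F^\circ\le\psi(F^\circ)$. Killing $e$ is injective on $\psi(F^\circ)$, so $F^\circ=\psi(F^\circ)$. This contradicts $\psi(x)\notin F$.

Let $\varepsilon\subset\Sigma^\circ$ be such an edge. Each $v\in V_0$ preserves $F$ and fixes $e$, so it acts on $\mathcal T$ fixing $o$ and $\varepsilon$. It commutes with $\psi$, so it preserves $\Sigma$ and is compatible with the action of $F$ on $\Sigma$ through $\psi$.

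\emph{Step 3: the splitting.}
Collapse the edges of $\Sigma$ outside the orbit of $\varepsilon$. This gives a one-edge free splitting of $F$. It is nontrivial, because $\varepsilon$ separates two points of the orbit of $o$. Let $J$ be the stabilizer of the image of $o$.

We have $\widehat F=(F^\circ*\langle e\rangle)*T'$, and $T'$ fixes $o$ and is fixed by $\psi$. So the graph of groups $\Sigma/F$ is obtained from $\Sigma^\circ/F^\circ$ by adjoining $T'$ as a free factor at $o$. Hence $J=J^\circ*T'$. If the other endpoint of $\varepsilon$ is in the orbit of $o$, write it as $c'^{-1}o$ with $c'\in F^\circ$; this is case (a). Otherwise let $J'$ be its stabilizer; this is case (b). The statements about $V_0$ say that $V_0$ fixes both endpoints of $\varepsilon$. Finally, the tails are elliptic because $\psi$ acts on them by conjugations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
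Use the notation of Lemma~\ref{lem:splitting}. For $w\in J$ let $\pi_w$ be the automorphism that fixes $J$ pointwise and sends $c'$ to $c'w$ in case (a), or sends each $b\in J'$ to $w^{-1}bw$ in case (b). The map $w\mapsto\pi_w$ is an injective homomorphism. Its image lies in $N$, because $\pi_w$ fixes $T'$ and acts on each tail by a conjugation. For $v\in V_0$ we have $v\pi_wv^{-1}=\pi_{v(w)}$.

Let $d_1,d_2,d_3$ be distinct generators of $T'$. By Lemma~\ref{lem:fixtail}, $V_0$ fixes them, so $\pi_{d_j}^3\in U$. Let $b$ belong to a basis of $J^\circ$, and put $\xi=\rho_{d_3,b}^3\in\EE$. This automorphism preserves $J$ and fixes $F^\circ$ pointwise, so $\xi\pi_w\xi^{-1}=\pi_{\xi(w)}$. In particular it commutes with $\pi_{d_1}$ and $\pi_{d_2}$. By Lemma~\ref{lem:normalize}, $U$ contains $\pi_w^3$ with $w=d_3b^{3k}$ for some $k\ge1$. Then $V_0$ fixes $w$, and hence $b$. So $V_0$ fixes $J$ pointwise.

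In case (b) it follows that $V_0$ preserves $F^\circ$ and fixes $T'$. It then commutes with $\Aut(F_S)$ for every finite set $S$ of generators of $T'$, so $U$ contains $\Z^2$. This is impossible, and we are in case (a). Thus each $v\in V_0$ fixes $J$ pointwise and multiplies $c'$ on the left by an element of $J$.

The automorphisms of this form constitute a push group. To see this, apply the Kurosh theorem to $J\le A_m*T^1_m*\dots*T^r_m$. The group $J$ is malnormal and contains a conjugate of each tail. So it is the free product of $T^1_m$, one conjugate of each other tail, and a free group, whose rank must be $rm-1$. Hence some element of $N$ carries $F^{a^1_1}$ to $J$ and $a^1_1$ to $c'$.

We have shown that $f_*(\EE\cap P)$ lies in a push group $f_*P$, for every $P$. It contains noncommuting elements, so $f_*P$ is unique and $\bar f_*f_*P=P$, by Lemma~\ref{lem:push}(i).

It remains to prove the last assertion. The set $\bar f_*(\EE\cap(f_*P_c)^-)$ commutes with $\EE\cap P_c$, so it lies in $P_c^-$ by Lemma~\ref{lem:push}(ii). Therefore, up to taking powers, $V_0=\EE\cap(f_*P_c)^-$. Using Lemma~\ref{lem:push}(ii) once more, $U=f_*P_c\cap N[3]$. This group contains $U_n$ by Lemma~\ref{lem:U}.
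\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section a \emph{factor} is a nontrivial finitely generated free factor. We use the following theorem of Bestvina--Bridson \cite{BB23}. Let $k\ge3$. Every automorphism of the poset of proper nontrivial free factors of $F_k$ is induced by a unique element of $\Aut(F_k)$. Every automorphism of the poset of their conjugacy classes is induced by a unique element of $\Out(F_k)$.

\subsection{Isomorphisms between push groups}

\begin{LEM}\label{lem:alphaP}
For each push group $P$ there is a unique isomorphism $\alpha_P\colon P\to f_*P$ such that $f_*A\sim\alpha_P(A)$ for every factor $A$ of $P$.
\end{LEM}

\begin{proof}
We first show that $f_*A$ is commensurable with a factor of $P'=f_*P$. A factor of rank one is an intersection of two factors of rank two. So we may assume that $P=P_c$ and $A=P_c(F_S)$, where $S$ contains distinct letters $z$ and $z'$. By Proposition~\ref{prop:push}, $f_*A$ has a representative $A'\le P'\cap N[3]$.

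For $y\in X\setminus(S\cup\{c\})$ let $K_y=\{\rho_{y,z}^3,\rho_{y,z'}^3\}$. By Lemma~\ref{lem:push}(i), $\rho_{c,w}$ commutes with $K_y$ if and only if $w$ does not involve $y$. Let $W_y$ be the centralizer of $f_*K_y$ in $P'$. It contains $A'$ by Lemma~\ref{lem:transfer}. The two elements of $f_*K_y$ lie in a push group and do not commute, so $W_y$ is a free factor of $P'$ by Lemma~\ref{lem:push}(iii).

Let $\widehat A$ be the smallest factor of $P'$ containing $A'$. Then $\widehat A\le W_y$ for all $y$. By Proposition~\ref{prop:push} applied to $\bar f$, we have $\bar f(\widehat A)\prec P_c\cap N_n$ for some $n$. Applying Lemmas~\ref{lem:comm} and~\ref{lem:roots} to the sets $f_*K_y$ with $y\in X_n$, we get $\bar f(\widehat A)\prec A$. Hence $\widehat A\sim A'$.

Distinct factors are not commensurable, so $f_*$ induces an isomorphism between the posets of factors of $P$ and $P'$. It preserves rank, which is determined by lengths of chains. By the theorem of Bestvina--Bridson, its restriction to the factors of any factor $A$ of rank at least three is induced by a unique isomorphism defined on $A$. By uniqueness these isomorphisms are compatible, and their union is $\alpha_P$.
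\end{proof}

\begin{LEM}\label{lem:target}
Let $A$ be a factor of rank at least two in a push group $P$. The target of $\alpha_P(A)$ depends only on the target of $A$.
\end{LEM}

\begin{proof}
Let $c\ne d$ be letters, and let $A_0$ be a factor of $F^c\cap F^d$ of rank at least two. We first show that the images of $P_c(A_0)$ and $P_d(A_0)$ have the same target.

The group $P_d(A_0)$ commutes with $P_c(A_0)$. It normalizes $P_c(A_0*\langle d\rangle)$, but does not commute with $\rho_{c,d}^3$. We transfer these facts using Lemmas~\ref{lem:comm} and~\ref{lem:transfer}. Put $Q=f_*P_d$, and let $A'\le W'$ be the images of $P_c(A_0)\le P_c(A_0*\langle d\rangle)$. Then some finite index subgroup $K\le N[3]$ of $\alpha_{P_d}(P_d(A_0))$ centralizes $A'$ and commensurates $W'$, but does not centralize $W'$. By Lemma~\ref{lem:push}(i), $K$ normalizes $f_*P_c$, and hence the factor $W'$.

Lemma~\ref{lem:push}(iii) now gives representatives $A''\le W''=A''*\langle z\rangle$ of the targets of $A'$ and $W'$ such that $A''\le F^Q$, $z\notin F^Q$, and $K$ preserves $W''$. Since $K\le N[3]$, we have $v(z)\in A''zA''$ for all $v\in K$.

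After conjugating, write $Q=P_q$ and $K=P_q(A_1)$ with $q\in X$ and $A_1$ nonabelian. Write $z$ in reduced form as
\[
z=b_0q^{\epsilon_1}b_1\cdots q^{\epsilon_p}b_p,\qquad b_j\in F^q,\quad \epsilon_j=\pm1,\quad p\ge1.
\]
Since $A''\le F^q$, the elements of $K$ do not change the interior syllables $b_1,\dots,b_{p-1}$. So there is no subword $qb_jq^{-1}$, and consequently $\epsilon_p=1$ or $\epsilon_1=-1$. Comparing last syllables in the first case gives $b_p^{-1}A_1b_p\le A''$. Comparing first syllables in the second case gives $b_0A_1b_0^{-1}\le A''$.

So a finite index subgroup of the target of $\alpha_{P_d}(P_d(A_0))$ is conjugate into $A''$. Both groups are free factors of the same rank, so they are conjugate, as claimed.

In general, write $P=gP_cg^{-1}$ with $g\in N_m$ and $c\in X_m$, and let $A_0\le F^P$ represent the target of $A$. Let $d$ be a sufficiently deep generator of $T^1_m$. Then $gP_d(g^{-1}(A_0))g^{-1}=P_d(A_0)$. Apply the special case to $x\mapsto f(gx)$. It shows that $\alpha_P(A)$ has the same target as the image of $P_d(A_0)$. Replacing $A_0$ by a conjugate conjugates $P_d(A_0)$ inside $P_d$ for deep $d$, and so does not change that target. The lemma follows.
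\end{proof}

\subsection{The outer automorphism}
View each $\alpha_P$ as an embedding $F^P\to F$, defined up to conjugation. By Lemma~\ref{lem:target}, any two of these embeddings have the same effect on conjugacy classes of common factors of rank at least two. A class of rank one is determined by two classes of rank two containing it, so the same holds in rank one. By the theorem of Bestvina--Bridson, the two embeddings agree up to conjugation on each common factor of rank at least four.

For each $n\geq2$, restrict $\alpha_{P_d}$ to $A_n$, where $d\notin X_n$. After conjugating successively, these restrictions fit together into an embedding $\alpha\colon F\to F$. It agrees with every $\alpha_P$, up to conjugation, on every factor of $F^P$. The embedding obtained in the same way from $\bar f$ is inverse to $\alpha$ up to conjugation, so $\alpha$ is an automorphism. Define $\Theta(f)=[\alpha]\in\Out(F)$.

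This class is characterized by one property: \emph{$f_*$ sends a factor with target $[A]$ to a factor with target $\Theta(f)[A]$.} Hence $\Theta$ is a homomorphism on $\QI(G)$, and it sends left translation by $g$ to $g$.

\begin{PROP}\label{prop:uniform}
Fix $L$, and let $\beta$ range over the classes $\Theta(f)^{\pm1}$, where $f$ is a normalized $L$-quasi-isometry.
\begin{enumerate}[label=(\roman*)]
\item For each $n$, the restriction of $\beta$ to $A_n$ takes finitely many values up to conjugation.
\item For each $k$ there is $k'$ such that, for all $\beta$ and $i$, the group $\beta(T^i_{k'})$ is conjugate into one of the tails $T^j_k$.
\item Each $\beta$ lies in $\Map(\G_r)$, and the flux is bounded on those $\beta$ that are pure.
\end{enumerate}
\end{PROP}

\begin{proof}
Since $\Theta(f)^{-1}=\Theta(\bar f)$, it suffices to treat either sign of the exponent.

(i) Let $d\notin X_n$. By stability, there are finitely many possibilities for the commensurability classes $f_*\langle\rho_{d,x}\rangle$ with $x\in X_n$. These classes determine $f_*P_d$ by Lemma~\ref{lem:push}(i). They then determine each $\alpha_{P_d}(\rho_{d,x})$ up to inversion.

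(ii) We may assume $k\ge2$. By Proposition~\ref{prop:Nn}, choose $k'$ with $f(N_k)\prec N_{k'}$ for all $f$. Let $S\cup\{d\}$ be a finite set of generators of $T^i_{k'}$, with $d\notin S$ and $|S|\geq2$. Then $P_d(F_S)$ commutes with $N_{k'}$. By Lemma~\ref{lem:transfer}, $N_k\cap N[3]$ commutes with the factor $\bar f_*P_d(F_S)$, whose target is $\Theta(f)^{-1}[F_S]$. By Lemma~\ref{lem:push}(i) and \eqref{eq:conj}, it fixes the conjugacy class of every element of that target.

A cyclically reduced word whose class is fixed by $N_k\cap N[3]$ involves no letter of $X_k$, by Lemma~\ref{lem:push}(i). It cannot involve two different tails either, since we may conjugate one of them by a letter of $X_k$. So every element of $\Theta(f)^{-1}(T^i_{k'})$ is conjugate into a tail $T^j_k$, and hence so is the whole group.

(iii) Represent $\beta$ by an automorphism and fix $i$. By (ii) there is an increasing sequence $l_k$ with $\beta(T^i_{l_k})\le g_kT^j_kg_k^{-1}$. The index $j$ does not depend on $k$, and $g_k^{-1}g_{k+1}\in T^j_k$ by malnormality.

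Map the part of the $i$th ray between depths $l_k$ and $l_{k+1}$ into the part of the $j$th ray beyond depth $k$, as follows. Send the loop $a^i_l$ to the loop $g_k^{-1}\beta(a^i_l)g_k$, and send the edge leading to the next part along $g_k^{-1}g_{k+1}$. Extending over the remaining compact part gives a proper map of $\G_r$ that induces $\beta$. The same construction applies to $\beta^{-1}$. The two composites are properly homotopic to the identity by \cite[Theorem 3.1]{AB25}, so $\beta\in\Map(\G_r)$.

If $\beta$ is pure, then (ii) gives $t_i(\beta^{\pm1})\ge k-k'$ for all $i$. So the flux is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:uniform}(iii), $\Theta$ takes values in $\Map(\G_r)$. We have $f(g)^{-1}\Theta(f)g=\Theta(f_g)$, and the maps $f_g$ are normalized quasi-isometries with uniform constants. Apply Proposition~\ref{prop:uniform}(i).
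\end{proof}

\section{Groups quasi-isometric to $B_r$}\label{sec:groups}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Conjugate the left action of $\Lambda$ on itself by a quasi-isometry to $G$. This gives quasi-isometries $f^h$ of $G$, for $h\in\Lambda$, with uniform constants. The map $h\mapsto o(h)=f^h(1)$ is a quasi-isometry $\Lambda\to G$, and $\Theta(h)=\Theta(f^h)$ defines a homomorphism. The classes
\[
\beta(h,g)=f^h(g)^{-1}\,\Theta(h)\,g
\]
and their inverses satisfy Proposition~\ref{prop:uniform}.

Let $\Lambda_1$ be the finite index subgroup on which $\Theta$ is pure. Let $\chi=t\circ\Theta$ on $\Lambda_1$, and let $\Lambda_0=\ker\chi$. There is a constant $C$ such that
\begin{equation}\label{eq:flux}
|t(f^h(g))-\chi(h)-t(g)|\le C\qquad\text{for all }h\in\Lambda_1,\ g\in G.
\end{equation}
Taking $g=1$, we see that $\chi(\Lambda_1)$ is coarsely dense in $t(G)$. This proves (2).

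Now let $\Lambda'\le\Lambda_0$ be finitely generated. By \eqref{eq:flux} and Lemma~\ref{lem:bddflux}, $o(\Lambda')\subset N_m\Omega$ for some $m$ and some finite set $\Omega$.

\emph{The kernel meets $\Lambda'$ in a finite group.}
Suppose $h\in\Lambda'$ and $\Theta(h)=1$. Write $o(h)=\nu\omega$ with $\nu\in N_m$ and $\omega\in\Omega$. Then $\nu=\beta(h,1)^{-1}\omega^{-1}$ has finitely many possible restrictions to $A_{m+2}$ up to conjugation. Since $N_m$ embeds in $\Out(A_{m+2})$, there are finitely many possibilities for $\nu$, and hence for $h$. This proves (1).

\emph{The group $\Theta(\Lambda')$ is virtually contained in $N$.}
Fix $i$, and let $\mathbf a_j$ be the triple $(a^i_j,a^i_{j+1},a^i_{j+2})$ up to simultaneous conjugation. We will bound the size of its $\Theta(\Lambda')$-orbit independently of $j$, for large $j$.

Say that $g\in G$ is \emph{standard beyond $D$} if, up to a single conjugation, $g^{-1}$ sends $a^i_l$ to $a^i_{l-t_i(g)}$ for all $l>D$. If $g$ is standard beyond $D$, $g'$ is standard beyond $D'$, and $D-t_i(g)\ge D'$, then $gg'$ is standard beyond $D$.

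Let $s\in\Hou_r$ send $a^i_l$ to $a^i_{l+1}$ for all $l\geq1$. Let $h\in\Lambda'$ and $p\ge m$. The points $f^h(s^q)$, for $0\le q\le p$, form a path with bounded steps that starts in $N_m\Omega$. By \eqref{eq:flux}, $t_i\le p+C$ along this path. So $g=f^h(s^p)$ is standard beyond $p+C_1$, where $C_1$ is independent of $h$ and $p$.

Put $j=p+C_1+1$. Then $g^{-1}\mathbf a_j=\mathbf a_{j-t_i(g)}$, and $j-t_i(g)\le C_1+C+1$ by \eqref{eq:flux}. By Proposition~\ref{prop:uniform}(i),
\[
\Theta(h)^{-1}\mathbf a_j=s^p\,\beta(h,s^p)^{-1}\,g^{-1}\mathbf a_j
\]
takes a number of values that is bounded independently of $j$.

The group $\Lambda'$ has only finitely many subgroups of each index. So some finite index subgroup fixes $\mathbf a_j$ for every $i$ and all large $j$. Consecutive triples share two letters, so each element of this subgroup acts on each deep tail by a single conjugation. Its image therefore lies in $N$.

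\emph{Each $N_n$ is virtually contained in $\Theta(\Lambda)$.}
For $\nu\in N_n$ choose $h_\nu\in\Lambda_1$ with $o(h_\nu)$ uniformly close to $\nu$. These elements form a coarsely connected set on which $\chi$ is bounded. By Lemma~\ref{lem:bddflux} and the previous step, we can write $h_\nu=h'_\nu\omega_\nu$, where $\omega_\nu$ lies in a finite set and $h'_\nu$ lies in a subgroup $\Lambda'$ with $\Theta(\Lambda')\le N_M$ for some $M\ge n$. The element
\[
\nu^{-1}\Theta(h'_\nu)=\bigl(\nu^{-1}o(h_\nu)\bigr)\,\beta(h_\nu,1)\,\Theta(\omega_\nu)^{-1}
\]
lies in $N_M$ and has finitely many possible restrictions to $A_{M+2}$ up to conjugation. So it takes finitely many values, and $N_n\prec\Theta(\Lambda')$. This completes the proof of (3).

For the last statement, take a finite index subgroup of $\Aut(F_n)\le N$ that lies in $\Theta(\Lambda)$, and lift a finite generating set to $\Lambda_0$. The kernel meets the resulting subgroup in a finite group.
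\end{proof}

\section{Doubled handlebody Houghton groups}\label{sec:doubled}

For $q\ge2$ let $\mathcal V_q$ be the group of homomorphisms $F\to\Z/q$ that vanish on all but finitely many letters. The group $G$ acts on it by $g\cdot v=v\circ g^{-1}$. The pure subgroup of $\BB_r$ is a split extension of $G$ by the group of finite products of sphere twists \cite[Sections 2.4 and 3.5]{HKUW25}, and that group is the module $\mathcal V_2$ \cite{BBP23,Uda24}. So Theorem~\ref{thm:doubled} is the case $q=2$ of the following.

\begin{PROP}
For every $q\ge2$, the group $\mathcal V_q\rtimes G$ is quasi-isometric to $G$.
\end{PROP}

\begin{proof}
Choose a free subgroup $\Phi\le\Aut(F_2)$ of rank two that injects into $\mathrm{GL}_2(\Z)$. Since $\Phi$ is nonamenable, there is a bijection $b\colon\Phi\times(\Z/q)^2\to\Phi$ at bounded distance from the projection \cite{Why99}. After exchanging two values, we may assume that $b(1,0)=1$.

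The group $\Phi$ acts freely, on the right, on the set $\mathcal O$ of linearly independent pairs in $\mathrm H_1(F;\Z)$. Each orbit contains at most one \emph{standard pair} $(a^i_{2k},a^i_{2k+1})$. Identify each orbit with $\Phi$ by choosing a base point, namely the standard pair when there is one. Then $b$ gives a bijection
\[
\mathcal O\times(\Z/q)^2\to\mathcal O,\qquad(\mathbf x,\mathbf v)\mapsto\mathbf x\cdot\phi(\mathbf x,\mathbf v).
\]
Here $\phi$ takes finitely many values in $\Phi$, and $\phi(\mathbf x,0)=1$ when $\mathbf x$ is standard.

Write elements of $\mathcal V_q\rtimes G$ as $gv$ with $g\in G$ and $v\in\mathcal V_q$. A \emph{block} of $g$ is a pair of letters $(a^i_l,a^i_{l+1})$ with $l+t_i(g)$ even. The blocks are disjoint and cover all but at most $r$ letters, which have depth one. To a block associate the pair $\mathbf x\in\mathcal O$ of homology classes of $g(a^i_l)$ and $g(a^i_{l+1})$, and the pair $\mathbf v$ of values of $v$ on the block. Let $\phi(\mathbf x,\mathbf v)$ act on the two letters of the block, and define
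\[
I(gv)=g\prod_{\text{blocks}}\phi(\mathbf x,\mathbf v).
\]
On all but finitely many blocks, $\mathbf x$ is standard and $\mathbf v=0$, so the product is finite. The elements $g$ and $I(gv)$ have the same flux, and hence the same blocks.

Define $I'\colon G\to\mathcal V_q\rtimes G$ by applying the inverse bijection on every block, and giving $v$ the value $0$ on the uncovered letters. Then $II'$ is the identity. The map $I'I$ changes only the values of $v$ on letters of depth one, so it is at bounded distance from the identity.

It remains to check that both maps are Lipschitz. Right multiplication by a generator in $\mathcal V_q$ changes the data in boundedly many blocks of bounded depth. For a generator $s$ of $G$ we have $gv\cdot s=gs\,(v\circ s)$. Beyond a fixed depth, $s$ translates each ray up to a conjugation. So it matches the deep blocks of $gs$ with those of $g$, and matched blocks carry the same data $(\mathbf x,\mathbf v)$. The corresponding factors of the products are conjugate by $s$, and they cancel in $I(gv)^{-1}I(gvs)$. What remains is $s$ together with boundedly many factors from a finite set. In the same way, the contributions of the deep blocks cancel in $I'(g)^{-1}I'(gs)$.
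\end{proof}

\section{The Dehn function}\label{sec:dehn}

Let $r\ge3$, and put $a=a^1_1$ and $b=a^2_1$. The group $G$ is generated by a finite generating set of $\Hou_r$, the inversion $\tau$ of $a$, the automorphism $\rho=\rho_{a,b}$, and the automorphisms $u_i$, for $i\ge2$, that conjugate $T^i_1$ by $a$. Fix a finite presentation on these generators; one exists by \cite[Theorem 1.1]{HKUW25}.

\subsection{The lower bound}
Let $A=F_S$ with $|S|=3$. For $g\in G$, take the minimal $A$-invariant subtree of the Cayley tree of $F$ with respect to the basis $g(X)$, and base it at the point nearest to $1$. Its quotient is a pointed marked graph. This is a vertex $p(g)$ of the spine of Auter space, on which $\Aut(A)$ acts properly and cocompactly \cite{HV98}.

If $s$ permutes $X^{\pm1}$, then $p(gs)=p(g)$. The remaining generators $s$ are Whitehead automorphisms. For these, the Cayley trees for $g(X)$ and $gs(X)$ are obtained from one pointed free $F$-tree by collapsing an orbit of edges. Collapses restrict to minimal subtrees, so $p(g)$ and $p(gs)$ are at distance at most two.

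Thus $p$ is Lipschitz, and on $\Aut(A)$ it is an orbit map. So $\Aut(F_3)$ is a quasi-retract of $G$. Its Dehn function is exponential \cite{BV95}, and hence that of $G$ is at least exponential \cite{Alo90}.

\subsection{Relations of exponential area}
Let $m$ be a parameter. Call a relation \emph{cheap} if its area is $2^{O(m)}$. All implied constants are independent of $m$. An element of $\Hou_r$ has \emph{radius} at most $m$ if it and its inverse translate each ray beyond depth $m$.

\begin{LEM}\label{lem:houghton}
A loop of length $p$ in $\Hou_r$ whose vertices have radius $O(m)$ has area at most $p\,2^{O(m)}$.
\end{LEM}

\begin{proof}
Relations of length $O(m)$ in $\Hou_r$ are cheap, by Lee's exponential bound \cite{Lee12}. A transposition at depth $O(m)$ is represented by a word of length $O(m)$. Write each vertex of the loop as a product of $O(m)$ such transpositions, followed by a product $h_2^{k_2}\cdots h_r^{k_r}$ of powers of the standard shifts.

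We compare these words at the two ends of an edge. Moving one generator into position takes $O(m)$ commutations of shifts. Each is a relation of length $O(m)$ that produces one transposition. Two products of $O(m)$ transpositions with the same value differ by $O(m^2)$ relations, each involving at most four transpositions. So each edge contributes a cheap relation.
\end{proof}

From now on, an element of $\Hou_r$ of radius $O(m)$ stands for any word of length polynomial in $m$ whose prefixes have radius $O(m)$.

The \emph{elementary moves} in $N_m$ are the transpositions and inversions of letters of $X_m$, the automorphisms $\rho_{x,y}$ with $x,y\in X_m$, and the conjugations of a tail $T^i_m$, $i\ge2$, by a letter of $X_m$. Apart from transpositions, we write each of them as $\pi s\pi^{-1}$, where $s\in\{\tau,\rho,u_i\}$ and $\pi\in\Hou_r$ has radius $O(m)$. When $s=u_i$ we require that $\pi$ translate $T^i_1$ onto $T^i_m$.

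\begin{LEM}\label{lem:local}
Two such expressions for the same move differ by a cheap relation. Every relation of bounded length among elementary moves is cheap.
\end{LEM}

\begin{proof}
Two choices of $\pi$ differ by an element of radius $O(m)$ that fixes pointwise the set $\{a\}$, or $\{a,b\}$, or $\{a\}\cup T^i_1$, according to $s$. This pointwise stabilizer is a Houghton group with at least $r-1\ge2$ rays. It is therefore finitely generated, and it commutes with $s$. The element is a word of polynomial length in its generators, with prefixes of radius $O(m)$. Lemma~\ref{lem:houghton} now gives the first statement.

A relation of bounded length involves boundedly many letters. Conjugate it by an element of $\Hou_r$ of radius $O(m)$ that brings these letters to depth at most $D$, and translates $T^i_m$ onto $T^i_D$ for each $i\ge2$. Here $D$ is bounded, and the other letters of $X_m$ are moved onto the first ray. By the first statement, the result differs cheaply from one of finitely many relations.
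\end{proof}

Call $\phi\in N_m$ \emph{short} if there is a set $E\subset X_m$ of bounded size with the following properties: $\phi$ preserves $F_E$ and sends its letters to words of bounded length; $\phi$ multiplies each other letter of $X_m$ on both sides by words of bounded length in $F_E$; and $\phi$ conjugates each tail by such a word. Thus $\phi$ lies in a subgroup
\[
F_E\times\dots\times F_E\rtimes\Aut(F_E),
\]
with one direct factor for each side of each letter of $X_m\setminus E$ and one for each tail $T^i_m$ with $i\ge2$, and it has bounded length in every coordinate. We write it as a product of $O(m)$ elementary moves accordingly. Call $\phi,\phi'\in N_m$ \emph{close} if $\phi^{-1}\phi'$ is the product of a short automorphism and a signed permutation of $X_m$.

\begin{LEM}\label{lem:close}
A closed sequence of boundedly many elements of $N_m$, each close to the next, gives a cheap relation.
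\end{LEM}

\begin{proof}
Move the signed permutations to one side, and let $E$ be the union of the resulting sets of special letters. The product of the signed permutations equals a short automorphism, so it is supported on $E$. What remains is a relation in the semidirect product above. Move the $\Aut(F_E)$ terms past the others and sort the direct factors. This leaves a relation of bounded length in each coordinate. Altogether we use polynomially many relations of bounded length among elementary moves, so Lemma~\ref{lem:local} applies.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:dehn}]
Let $W$ be a word of length $n$ that represents the identity, and let $m$ be a sufficiently large multiple of $n$.

\emph{Step 1: passing to $N_m$.}
Moving the letters of $\Hou_r$ to the right turns $W$ into a product of at most $n$ conjugates $\pi s^{\pm1}\pi^{-1}$, with $s\in\{\tau,\rho,u_i\}$, followed by a permutation of $X_m$.

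Let $\sigma\in\Hou_r$ fix $a$ and send $a^i_l$ to $a^i_{l+1}$ for $l\ge2$. Then $u_i=\kappa\,\sigma u_i\sigma^{-1}$, where $\kappa$ conjugates the single letter $a^i_2$ by $a$. Applying this relation $O(m)$ times, and using Lemma~\ref{lem:local}, we rewrite each $\pi u_i\pi^{-1}$ as a product of $O(m)$ elementary moves. All of them other than inversions multiply by the same letter.

At a cheap cost, $W$ has become a path $1=\phi_0,\phi_1,\dots,\phi_p$ of elementary moves in $N_m$, where $p=O(m^2)$ and $\phi_p$ is a permutation.

\emph{Step 2: graphs.}
Let $R$ be the rose on $X_m$. We consider finite connected graphs $\Delta$ with marked vertices $v_1,\dots,v_r$, not necessarily distinct, together with a homotopy equivalence $\Delta\to R$ that sends edges to edges. A maximal tree in $\Delta$ determines an element of $N_m$, up to a signed permutation. The loops at $v_1$ through the edges outside the tree give the images of the letters, and the tree path from $v_1$ to $v_i$ gives $w_i$.

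A total order on the edges determines a maximal tree: omit an edge if and only if its endpoints are joined by a path of smaller edges. Let $\phi(\Delta)$ be a corresponding element of $N_m$. We order the edges of a quotient graph by their least preimages.

Suppose that $\Delta'$ is obtained from $\Delta$ by folding two edges $e<e'$. We claim that $\phi(\Delta)$ and $\phi(\Delta')$ are close. An omitted edge of $\Delta$ other than $e'$ is still omitted in $\Delta'$. Both graphs have $rm$ omitted edges, so at most one new edge is omitted. Hence at most two edges of the tree of $\Delta$ map to omitted edges of $\Delta'$, namely the new edge and $e'$. So a tree path in $\Delta$ maps to a word of length at most two in at most two special letters. The change of basis is therefore short, up to a signed permutation.

\emph{Step 3: two folding sequences.}
Define words for the images of the letters and for the $w_i$ under $\phi_j$ by successive substitution, without free reduction. Let $\Delta_j$ consist of petals at $v_1$ spelling the former, and legs from $v_1$ to $v_i$ spelling the latter. Each of the original $n$ letters of $W$ at most triples the length of the longest word. So $\Delta_p$ has $\ell=2^{O(m)}$ edges. Fix any order on them.

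The graph $\Delta_{j+1}$ equals $\Delta_j$, or folds onto it by wrapping one end of a petal or leg around another petal. During this process every maximal tree gives an element close to $\phi_j$. Concatenating these folds gives a first folding sequence from $\Delta_p$ to $\Delta_0=R$, which follows the path $\phi_p,\dots,\phi_0$.

Since $\phi_p$ is a permutation, each petal of $\Delta_p$ freely reduces to a single letter, and each leg to the empty word. For the second sequence, perform these free reductions as folds. The result is $R$ with trees attached; now fold in the trees. Along this sequence, $\phi(\Delta)$ is always a signed permutation.

\emph{Step 4: a grid.}
Each sequence has at most $\ell$ folds. Let $\Delta_{xy}$ be the quotient of $\Delta_p$ by the identifications made in the first $x$ folds of the first sequence and the first $y$ folds of the second. Increasing $x$ or $y$ by one either changes nothing or performs one fold. The last row and the last column of the grid consist of copies of $R$.

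By Step 2, the elements $\phi(\Delta_{xy})$ at adjacent grid points are close. So the grid fills our loop with $O(\ell^2+p)$ closed sequences of the kind in Lemma~\ref{lem:close}. The area of $W$ is therefore $2^{O(m)}=2^{O(n)}$.

Together with the lower bound, this proves the theorem for $B_r$. The statement for $\BB_r$ follows from Theorem~\ref{thm:doubled}.
\end{proof}

\begin{RMK}
Omitting the generators $u_i$ and the legs, the same proof applies to the subgroup of Remark~\ref{rmk:conj} in which all $w_i$ are trivial. So its Dehn function is exponential as well.
\end{RMK}

\begin{thebibliography}{BKMM12}

\bibitem[AB25]{AB25} Y.~Algom-Kfir and M.~Bestvina. Groups of proper homotopy equivalences of graphs and Nielsen realization. In \emph{Topology at infinity of discrete groups}, Contemp. Math. 812, 1--31, 2025.

\bibitem[ABKL23]{ABKL23} J.~Aramayona, K.-U.~Bux, H.~Kim, and C.~J.~Leininger. Surface Houghton groups. \emph{Math. Ann.}, 2023.

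\bibitem[ADL24]{ADL24} J.~Aramayona, G.~Domat, and C.~J.~Leininger. Isomorphisms and commensurability of surface Houghton groups. \emph{J. Group Theory}, 27:1129--1141, 2024.

\bibitem[Ali02]{Ali02} E.~Alibegovi\'c. Translation lengths in $\Out(F_n)$. \emph{Geom. Dedicata}, 92:87--93, 2002.

\bibitem[Alo90]{Alo90} J.~M.~Alonso. In\'egalit\'es isop\'erim\'etriques et quasi-isom\'etries. \emph{C. R. Acad. Sci. Paris S\'er. I}, 311:761--764, 1990.

\bibitem[Alo94]{Alo94} J.~M.~Alonso. Finiteness conditions on groups and quasi-isometries. \emph{J. Pure Appl. Algebra}, 95:121--129, 1994.

\bibitem[BB23]{BB23} M.~Bestvina and M.~R.~Bridson. Rigidity of the free factor complex. arXiv:2306.05941, 2023.

\bibitem[BBP23]{BBP23} T.~Brendle, N.~Broaddus, and A.~Putman. The mapping class group of connect sums of $S^2\times S^1$. \emph{Trans. Amer. Math. Soc.}, 376, 2023.

\bibitem[BCMR16]{BCMR16} J.~Burillo, S.~Cleary, A.~Martino, and C.~E.~R\"over. Commensurations and metric properties of Houghton's groups. \emph{Pacific J. Math.}, 285:289--301, 2016.

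\bibitem[BKMM12]{BKMM12} J.~Behrstock, B.~Kleiner, Y.~Minsky, and L.~Mosher. Geometry and rigidity of mapping class groups. \emph{Geom. Topol.}, 16:781--888, 2012.

\bibitem[Bro87]{Bro87} K.~S.~Brown. Finiteness properties of groups. \emph{J. Pure Appl. Algebra}, 44:45--75, 1987.

\bibitem[BV95]{BV95} M.~R.~Bridson and K.~Vogtmann. On the geometry of the automorphism group of a free group. \emph{Bull. London Math. Soc.}, 27:544--552, 1995.

\bibitem[BV12]{BV12} M.~R.~Bridson and K.~Vogtmann. The Dehn functions of $\Out(F_n)$ and $\Aut(F_n)$. \emph{Ann. Inst. Fourier}, 62:1811--1817, 2012.

\bibitem[BW24]{BW24} M.~R.~Bridson and R.~D.~Wade. Commensurations of $\Aut(F_n)$ and its Torelli subgroup. \emph{Geom. Funct. Anal.}, 34, 2024.

\bibitem[DHK23]{DHK23} G.~Domat, H.~Hoganson, and S.~Kwak. Coarse geometry of pure mapping class groups of infinite graphs. \emph{Adv. Math.}, 413:108836, 2023.

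\bibitem[Dyu00]{Dyu00} A.~Dyubina. Instability of the virtual solvability and the property of being virtually torsion-free for quasi-isometric groups. \emph{Int. Math. Res. Not.}, (21):1097--1101, 2000.

\bibitem[DZ26]{DZ26} S.~Domingo-Zubiaga. An explicit presentation for asymptotically rigid mapping class groups. arXiv:2603.25586, 2026.

\bibitem[GH21]{GH21} V.~Guirardel and C.~Horbez. Measure equivalence rigidity of $\Out(F_N)$. arXiv:2103.03696, 2021.

\bibitem[GT24]{GT24} A.~Genevois and R.~Tessera. Asymptotic geometry of lamplighters over one-ended groups. \emph{Invent. Math.}, 238:1--67, 2024.

\bibitem[Gue22]{Gue22} Y.~Guerch. Roots of outer automorphisms of free groups and centralizers of abelian subgroups of $\Out(F_N)$. arXiv preprint, 2022.

\bibitem[HKUW25]{HKUW25} T.~Hill, S.~Kwak, B.~Udall, and J.~West. Asymptotically rigid mapping class groups of infinite graphs. arXiv:2508.21264, 2025.

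\bibitem[HM13]{HM13} M.~Handel and L.~Mosher. Lipschitz retraction and distortion for subgroups of $\Out(F_n)$. \emph{Geom. Topol.}, 17:1535--1579, 2013.

\bibitem[HV96]{HV96} A.~Hatcher and K.~Vogtmann. Isoperimetric inequalities for automorphism groups of free groups. \emph{Pacific J. Math.}, 173:425--441, 1996.

\bibitem[HV98]{HV98} A.~Hatcher and K.~Vogtmann. Cerf theory for graphs. \emph{J. London Math. Soc.}, 58:633--655, 1998.

\bibitem[HW20]{HW20} C.~Horbez and R.~D.~Wade. Commensurations of subgroups of $\Out(F_N)$. \emph{Trans. Amer. Math. Soc.}, 373:2699--2742, 2020.

\bibitem[Lee12]{Lee12} S.~R.~Lee. \emph{Geometry of Houghton's groups}. PhD thesis, University of Oklahoma, 2012.

\bibitem[MSW11]{MSW11} L.~Mosher, M.~Sageev, and K.~Whyte. Quasi-actions on trees II: Finite depth Bass--Serre trees. \emph{Mem. Amer. Math. Soc.}, 214(1008), 2011.

\bibitem[Sch95]{Sch95} R.~E.~Schwartz. The quasi-isometry classification of rank one lattices. \emph{Publ. Math. IH\'ES}, 82:133--168, 1995.

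\bibitem[Sta83]{Sta83} J.~R.~Stallings. Topology of finite graphs. \emph{Invent. Math.}, 71:551--565, 1983.

\bibitem[Uda24]{Uda24} B.~Udall. The sphere complex of a locally finite graph. arXiv:2407.07976, 2024.

\bibitem[Why99]{Why99} K.~Whyte. Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture. \emph{Duke Math. J.}, 99:93--112, 1999.

\end{thebibliography}

\end{document}
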